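# High-density product sets in amenable groups: the exact hypothesis, Bohr structure and sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg proved that if $B$ has positive Banach density in a countable amenable group, then $BA$ is piecewise syndetic with a set of witnesses at least as dense as $A$. We determine exactly which sets $B$ have this property, and we show that for all of them "syndetic" can be replaced by "Bohr". We find the optimal density of witnesses for a given number of translates, and hence the optimal constant in Jin's theorem for amenable groups. Finally, we construct a Bohr-dense set of integers for which even Jin's theorem fails, which answers the remaining part of a question of Griesmer.

## 1. Introduction

Throughout, $G$ is a countable amenable group and Følner sequences $\mathcal S=(S_n)$ are left Følner sequences. We write $\overline d_{\mathcal S}$, $\underline d_{\mathcal S}$ and $d_{\mathcal S}$ for upper density, lower density and density along $\mathcal S$, and we put $\mathrm{BD}=\sup_{\mathcal S}\overline d_{\mathcal S}$. Let $\iota:G\to bG$ be the Bohr compactification and $m$ its Haar probability measure.

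A set $C\subseteq G$ is *thick* if $\{x:Lx\subseteq C\}$ is nonempty for every finite $L$. It is *piecewise syndetic* if $FC$ is thick for some finite $F$. It is *piecewise Bohr* if it contains the intersection of a thick set with $\iota^{-1}(V)$ for some nonempty open $V\subseteq bG$. It is *upper $\mathcal S$-syndetic of level $\lambda$* if there is a finite $F$ such that
$$\overline d_{\mathcal S}\{x:Lx\subseteq FC\}\ge\lambda\quad\text{for every finite }L\subseteq G.$$

The main theorem of [7], which refines results of [12, 1, 6], is the following.

> **Theorem** ([7]). If $\mathrm{BD}(B)>0$ and $\overline d_{\mathcal S}(A)=\alpha>0$, then $BA$ is upper $\mathcal S$-syndetic of level $\alpha$.

### 1.1 Previously known results

**Lower density.** The lower-density analogue holds with level $\underline d_{\mathcal S}(A)-\varepsilon$ and with $F$ depending only on $B$ and $\varepsilon$ (Björklund [4]; see also [7]). The paper [4] also treats stationary means.

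**Bohr structure and sparse sets.** A product of two sets of positive Banach density is piecewise Bohr [2, 1]. Griesmer [9] and Björklund–Fish [5] weakened the hypothesis on one factor. A mean $M$ on $\ell^\infty(G)$ is a *Fourier–Stieltjes (FS) mean* if
$$M\big(g\mapsto\langle\pi(g)u,v\rangle\big)=\langle\Pi u,v\rangle$$
for every unitary representation $\pi$, where $\Pi$ is the projection onto the invariant vectors. Put $d^*_{FS}(B)=\sup_M M(1_B)$, over FS means. Left-invariant means are FS means, so $d^*_{FS}\ge\mathrm{BD}$. By [5], $BA$ is piecewise Bohr whenever $d^*_{FS}(B)>0$ and $\mathrm{BD}(A)>0$. These statements give no density of witnesses along a prescribed Følner sequence.

**Number of translates.** Suppose $\mathrm{BD}(A)\ge\alpha$ and $\mathrm{BD}(B)\ge\beta$. Then $FBA$ is thick for some $F$ with $|F|\le1/(\alpha\beta)$ [8]; see also [5]. Section 3 of [7] improves this to $1/(\alpha\beta)-1/\alpha+1$. It also gives level $(\alpha\beta-\gamma)/(1-\gamma)$ with at most $(1-\beta)/\gamma+1$ translates, for $0<\gamma\le\alpha\beta$. For covering numbers of sumsets in finite abelian groups, Shkredov [13] has a bound of order $\beta^{-1}\log(1/\alpha)$.

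**How small can $B$ be?** Griesmer [9, Question 5.1] asked whether, for $A,B\subseteq\mathbb Z$ with $\mathrm{BD}(A)>0$, the sumset $A+B$ must be

1. piecewise syndetic, if the closure of $B$ in $b\mathbb Z$ has positive measure;
2. piecewise Bohr, under the same hypothesis;
3. thick, if $B$ is dense in $b\mathbb Z$.

Bienvenu, Griesmer, Le and Lê [3] recently answered parts 2 and 3 in the negative. Their theorem does not decide part 1.

### 1.2 New results

We first strengthen the conclusion. For a finite family $\mathcal V$ of nonempty open subsets of $bG$, put
$$W(C,\mathcal V,L)=\{x\in G:\ (L\cap\iota^{-1}V)\,x\subseteq C\text{ for some }V\in\mathcal V\}.$$
Call $C$ *upper $\mathcal S$-Bohr of level $\lambda$* if there is such a family with $\overline d_{\mathcal S}(W(C,\mathcal V,L))\ge\lambda$ for every finite $L$. For $\lambda>0$ this implies both that $C$ is upper $\mathcal S$-syndetic of level $\lambda$ and that $C$ is piecewise Bohr (Lemma 5).

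We next define the invariant that gives the exact hypothesis. A *system* is a measure-preserving action of $G$ on a standard probability space $(X,\mu)$. A *correlation* is a function $\varphi(g)=\mu(gP\cap D)$, where $P$ and $D$ are Borel sets in a system. Its almost periodic part is a continuous function $\tilde\varphi:bG\to[0,1]$ (see Section 2). Define
$$K(B)=\bigcap_{\varphi|_B=0}\{z\in bG:\tilde\varphi(z)=0\},\qquad \kappa(B)=m(K(B)),$$
where $\varphi$ ranges over the correlations that vanish on $B$. We shall show that
$$\kappa(B)=\inf\{\mu(BD):\ (X,\mu)\text{ ergodic},\ \mu(D)>0\}\ \ge\ d^*_{FS}(B)\ \ge\ \mathrm{BD}(B).$$

**Theorem A.** *For $B\subseteq G$ the following are equivalent.*

1. *$\kappa(B)>0$.*
2. *For all $\mathcal S$ and $A$ with $\overline d_{\mathcal S}(A)=\alpha>0$, the set $BA$ is upper $\mathcal S$-Bohr of level $\alpha$.*
3. *For all $\mathcal S$ and $A$ with $\overline d_{\mathcal S}(A)=\alpha>0$, the set $BA$ is upper $\mathcal S$-syndetic of level $\alpha$.*
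4. *There is $\varepsilon>0$ such that, for all $\mathcal S$ and $A$ with $d_{\mathcal S}(A)>1-\varepsilon$, the set $BA$ is upper $\mathcal S$-syndetic of some positive level.*

*If $0<\varepsilon<\kappa(B)$, the family in (2) can be taken to consist of sets of Haar measure greater than $\kappa(B)-\varepsilon$. Moreover, there is a family $\mathcal V$ of such sets, depending only on $B$ and $\varepsilon$, with*
$$\underline d_{\mathcal S}(W(BA,\mathcal V,L))\ge\underline d_{\mathcal S}(A)-\varepsilon\quad\text{for all }\mathcal S,\ A\text{ and finite }L.$$

Condition (1) is strictly weaker than the hypothesis of [5]: there is $B\subseteq\mathbb Z$ with $\kappa(B)=1$ and $d^*_{FS}(B)=0$ (Section 2). By Lemma 1, the sets satisfying (1)–(4) form a partition regular family that is closed under inversion.

**Theorem B.** *Let $0<\alpha,\beta<1$, let $k\ge1$ be an integer, and put $\delta=(1-\beta)^k$.*

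**(a)** *Suppose $\kappa(B)\ge\beta$, as holds when $\mathrm{BD}(B)\ge\beta$. There is a set $F$ with $|F|\le k$ such that, for all $\mathcal S$, $A$ and finite $L$,*
$$\overline d_{\mathcal S}\{x:Lx\subseteq FBA\}\ \ge\ \frac{\overline d_{\mathcal S}(A)-\delta}{1-\delta}.$$
*The same holds with lower densities on both sides.*

**(b)** *This is optimal, even if $F$ may depend on $A$ and $\mathcal S$. Let $\lambda\in[0,1)$ with $\lambda>(\alpha-\delta)/(1-\delta)$. There are $G,\mathcal S,A,B$ and a finite $L$, with $d_{\mathcal S}(A)\ge\alpha$ and $\mathrm{BD}(B)\ge\beta$, such that $\overline d_{\mathcal S}\{x:Lx\subseteq FBA\}\le\lambda$ whenever $|F|\le k$.*

**(c)** *Suppose $\alpha+\beta<1$. Let $N(\alpha,\beta)$ be the least integer such that, in every countable amenable group, $\mathrm{BD}(A)\ge\alpha$ and $\mathrm{BD}(B)\ge\beta$ imply that $FBA$ is thick for some $F$ with $|F|\le N(\alpha,\beta)$. Then*
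$$N(\alpha,\beta)=\left\lceil\frac{\log\alpha}{\log(1-\beta)}\right\rceil .$$

For example, $N(2^{-10},1/2)=10$, while the bound in [7] is $1025$.

The last theorem shows that $K(B)$ cannot be replaced by the Bohr closure of $B$. It also answers part 1 of Griesmer's question in the negative.

**Theorem C.** *There is a set $B\subseteq\mathbb Z$, dense in $b\mathbb Z$, such that for every $\varepsilon>0$ there is a set $A\subseteq\mathbb Z$ of natural density greater than $1-\varepsilon$ for which $A+B$ is not piecewise syndetic.*

**Sources of ideas.** Convolution on the Kronecker factor comes from [2, 9, 5]. Restricting to points where $A$ has large local density comes from [7, 4]. Covering by random translates is a classical device. The Bohr–Hamming balls of Section 6 go back to Katznelson and were developed by Griesmer [10, 11]. The deletion arguments in Sections 4 and 6 are modelled on the partial converse to Steinhaus's lemma in [9].

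## 2. The invariant $\kappa$

We recall some standard facts. In a system, let $U_gf(x)=f(g^{-1}x)$ and let $\Pi$ be the projection onto invariant functions. Let $H_c\subseteq L^2(\mu)$ be the closed span of the finite-dimensional invariant subspaces. The projection $Q$ onto $H_c$ is the conditional expectation onto the Kronecker factor, and the representation on $H_c$ extends to a strongly continuous representation of $bG$.

Thus there is a strongly continuous family of operators $(Q_z)_{z\in bG}$ with $Q_{\iota(g)}=U_gQ$. By density of $\iota(G)$, each $Q_z$ preserves nonnegativity and fixes constants. Also
$$U_gQ_z=Q_{\iota(g)z},\qquad Q_z^*=Q_{z^{-1}},\qquad \Pi Q_z=\Pi,\qquad\int Q_z\,dm(z)=\Pi. \tag{1}$$

For $\varphi(g)=\mu(gP\cap D)$ put $\tilde\varphi(z)=\langle Q_z1_P,1_D\rangle\in[0,\mu(D)]$. Every FS mean $M$ satisfies
$$M(u\circ\iota)=\int u\,dm\quad(u\in C(bG)),\qquad M\big(|\varphi-\tilde\varphi\circ\iota|^2\big)=0. \tag{2}$$
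The first identity follows from the Peter–Weyl theorem. The second holds because $|\varphi-\tilde\varphi\circ\iota|^2$ is a matrix coefficient of $H_c^\perp\otimes\overline{H_c^\perp}$, which has no nonzero invariant vector.

By (2), $\tilde\varphi$ is the unique continuous function for which the second identity holds. In particular it depends only on $\varphi$. Also, for every polynomial $q$,
$$M(q(\varphi))=\int q(\tilde\varphi)\,dm. \tag{3}$$

If $\varphi$ and $\psi$ are correlations, so are $\varphi\psi$ and $(\varphi+\psi)/2$: use the product and the disjoint union of the two systems. By uniqueness, their almost periodic parts are $\tilde\varphi\tilde\psi$ and $(\tilde\varphi+\tilde\psi)/2$. Hence the compact sets $\{\tilde\varphi=0\}$ that define $K(B)$ are closed under finite intersections. Every open set containing $K(B)$ therefore contains one of them, and regularity of $m$ gives
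$$\kappa(B)=\inf_{\varphi|_B=0}m\{\tilde\varphi=0\}. \tag{4}$$

**Lemma 1.** *We have*
$$K(B\cup B')=K(B)\cup K(B'),\qquad K(gB)=\iota(g)K(B),\qquad K(B^{-1})=K(B)^{-1},$$
*and $\kappa(B)\ge d^*_{FS}(B)$.*

*Proof.* The map $K$ is monotone. If $z\notin K(B)\cup K(B')$, choose correlations $\varphi$ and $\psi$ vanishing on $B$ and $B'$ respectively, with $\tilde\varphi(z)\tilde\psi(z)>0$. Then $\varphi\psi$ shows that $z\notin K(B\cup B')$. The next two identities follow from (1) on replacing $(P,D)$ by $(P,gD)$ and by $(D,P)$.

If $\varphi|_B=0$, then $1_B\le(1-\varphi)^n$. By (3), every FS mean satisfies $M(1_B)\le\int(1-\tilde\varphi)^n\,dm$. The right side tends to $m\{\tilde\varphi=0\}$. Now apply (4). ∎

The next proposition is what makes the hypothesis $\kappa(B)>0$ necessary.

**Proposition 2.** *$\kappa(B)=\inf\mu(B^{-1}D)=\inf\mu(BD)$, where the infima are over ergodic systems and Borel sets $D$ with $\mu(D)>0$.*

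*Proof.* Since $\kappa(B)=\kappa(B^{-1})$, it suffices to prove the first equality. Given an ergodic system and such a set $D$, let $P=X\setminus B^{-1}D$. The correlation $\varphi(g)=\mu(gP\cap D)$ vanishes on $B$, so
$$\mu(P)\mu(D)=\int\tilde\varphi\,dm\le(1-\kappa(B))\mu(D).$$
Thus $\mu(B^{-1}D)\ge\kappa(B)$.

Conversely, let $c>\kappa(B)$. By (4) there is a correlation $\varphi(g)=\mu(gP_0\cap D_0)$ that vanishes on $B$ and has $m\{\tilde\varphi=0\}<c$. We may assume $d:=\mu(D_0)>0$, since the zero correlation is represented by $P_0=\emptyset$ and $D_0=X$. After removing a null set from $D_0$, we have $BP_0\cap D_0=\emptyset$.

In $X^n$ with the diagonal action, consider the Cartesian powers $D=D_0^n$ and $R=(X\setminus P_0)^n$. Then $B^{-1}D\subseteq R$ and
$$\mu^{\otimes n}(gR\cap D)=(d-\varphi(g))^n.$$
Applying an invariant mean and using (3), we obtain
$$\frac{\langle\Pi1_R,1_D\rangle}{\mu^{\otimes n}(D)}=\int(1-\tilde\varphi/d)^n\,dm.$$
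Fix $n$ so large that this is less than $c$. In terms of the ergodic decomposition $\mu^{\otimes n}=\int\nu\,d\mathbb P(\nu)$, the inequality reads
$$\int\nu(R)\nu(D)\,d\mathbb P(\nu)<c\int\nu(D)\,d\mathbb P(\nu).$$
So some ergodic $\nu$ has $\nu(D)>0$ and $\nu(B^{-1}D)\le\nu(R)<c$. ∎

**Examples.** Let $c>1$ be a non-integer and let $E\subseteq\mathbb N$ have positive upper density. The set $\{\lfloor n^c\rfloor:n\in E\}$ has Banach density zero but positive $d^*_{FS}$ (see [9, 5]), so Theorem A applies to it.

To see that $\kappa$ can exceed $d^*_{FS}$, we use the main theorem of [10]. It gives an infinite set $B\subseteq\mathbb Z$ with two properties:

- Every translate of $B$ is a set of measurable recurrence.
- There is a nontrivial weakly mixing system $(X,\mu,T)$ in which $\mu(T^bP\triangle P)\to0$ as $|b|\to\infty$ in $B$, for every $P$.

Suppose $\mu(T^tP\cap D)>0$ in any system. Recurrence of $B-t$, applied to $T^tP\cap D$, gives $b\in B$ with $\mu(T^bP\cap D)>0$. So only the zero correlation vanishes on $B$, and $\kappa(B)=1$.

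In the weakly mixing system, take $0<\mu(P)<1$ and $\varphi(n)=\mu(T^nP\cap P)$. Then $\tilde\varphi=\mu(P)^2$, while $\varphi\to\mu(P)$ along $B$. Finite sets are null for FS means (use the regular representation), so (2) gives $d^*_{FS}(B)=0$.

## 3. Local structure of $BP$

Let $\mathcal V$ be a finite family of nonempty open subsets of $bG$, and let $0\le\delta<1$. Call $(\mathcal V,\delta)$ *good for $B$* if the following holds for every system, ergodic or not, and every Borel set $P$:

> For almost every $x$ with $\Pi1_P(x)>\delta$, there is $V\in\mathcal V$ such that $gx\in BP$ for all $g\in\iota^{-1}V$.

**Proposition 3.** *Suppose $\kappa=\kappa(B)>0$.*

*(a) The pair $(\{bG\},1-\kappa)$ is good for $B$.*

*(b) For $0<\delta<1$ and $0<\varepsilon<\kappa$, there is a good pair $(\mathcal V,\delta)$ with $m(V)>\kappa-\varepsilon$ for every $V\in\mathcal V$.*

*Proof.* Write $K=K(B)$. Given a system and a set $P$, put
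$$p=\Pi1_P,\qquad h=\int_KQ_z1_P\,dm(z)\in L^2(\mu).$$
Since $0\le Q_z1_P\le1$, the identities (1) give, almost everywhere,
$$0\le h\le p,\qquad h\ge p-(1-\kappa),\qquad\Pi h=\kappa p. \tag{5}$$
For $D=X\setminus BP$, the correlation $\varphi(g)=\mu(gP\cap D)$ vanishes on $B$. Therefore $\langle h,1_D\rangle=\int_K\tilde\varphi\,dm=0$, and so
$$\{h>0\}\subseteq BP\quad\text{up to a null set.} \tag{6}$$
By (5) and (6), the invariant set $\{p>1-\kappa\}$ lies in $BP$ up to a null set. Since $G$ is countable, (a) follows.

For (b), we first construct $\mathcal V$ independently of the system. The pseudometric
$$\rho(z,w)=m(z^{-1}K\,\triangle\,w^{-1}K)$$
is continuous, by continuity of translation in $L^1(m)$. Let $\mathcal L$ be the set of functions $bG\to[0,1]$ that are $1$-Lipschitz for $\rho$. By the Arzelà–Ascoli theorem, $\mathcal L$ is compact in $C(bG)$.

Put $\eta=\varepsilon\delta$. Choose $v_1,\dots,v_r\in\mathcal L$ so that every member of $\mathcal L$ is at uniform distance less than $\eta/2$ from some $v_i$. Let $\mathcal V$ consist of those sets $V_i=\{v_i>\eta/2\}$ that have measure greater than $\kappa-\varepsilon$.

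By (1), $h\circ g=\int_{\iota(g)^{-1}K}Q_z1_P\,dm(z)$. Hence, for almost every $x$,
$$|h(gx)-h(g'x)|\le\rho(\iota(g),\iota(g'))\quad\text{for all }g,g'\in G.$$
For almost every $x$, therefore, the function
$$u_x(z)=\inf_{g\in G}\big(h(gx)+\rho(z,\iota(g))\big)$$
is $1$-Lipschitz and satisfies $u_x(\iota(g))=h(gx)$. By (5) and density of $\iota(G)$, we have $0\le u_x\le p(x)$. In particular $u_x\in\mathcal L$.

By the mean ergodic theorem, there is a Følner sequence along which the averages of $g\mapsto h(gx)$ converge almost everywhere to $\Pi h(x)$. By (2), they also converge to $\int u_x\,dm$. Hence $\int u_x\,dm=\kappa p(x)$ almost everywhere, and
$$\kappa p(x)\le\eta+p(x)\,m\{u_x>\eta\}.$$
If $p(x)>\delta$, this gives $m\{u_x>\eta\}>\kappa-\varepsilon$. Choose $i$ with $\|u_x-v_i\|_\infty<\eta/2$. Then
$$\{u_x>\eta\}\subseteq V_i\subseteq\{u_x>0\}.$$
Thus $V_i\in\mathcal V$, and $h(gx)>0$ for all $g\in\iota^{-1}V_i$. Now (6) completes the proof. ∎

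We transfer this to $G$ by Furstenberg's correspondence. Let $X$ be the compact space of subsets of $G$, with action $g\cdot Y=Yg^{-1}$, and let $P$ be the clopen set $\{Y:e\in Y\}$. Given $A$ and $\mathcal S$, let $\mu_n$ be the distribution of $x\cdot A$ for $x$ uniform in $S_n$. Every weak* limit point of $(\mu_n)$ is invariant.

**Lemma 4.** *Let $(\mathcal V,\delta)$ be good for $B$, let $L$ be finite, and put $W=W(BA,\mathcal V,L)$. Along any subsequence on which $\mu_n\to\mu$,*
$$\frac{|A\cap S_n|}{|S_n|}\to\mu(P),\qquad\liminf\frac{|W\cap S_n|}{|S_n|}\ge\mu\{\Pi1_P>\delta\}. \tag{7}$$
*Consequently,*
$$\overline d_{\mathcal S}(W)\ge\frac{\overline d_{\mathcal S}(A)-\delta}{1-\delta},\qquad\underline d_{\mathcal S}(W)\ge\frac{\underline d_{\mathcal S}(A)-\delta}{1-\delta}. \tag{8}$$

*Proof.* We have $x\cdot A\in P$ if and only if $x\in A$, which gives the first limit. It also follows that $x\cdot A\in BP$ if and only if $x\in BA$. Hence $W=\{x:x\cdot A\in O\}$, where
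$$O=\bigcup_{V\in\mathcal V}\ \bigcap_{g\in L\cap\iota^{-1}V}g^{-1}BP.$$
The set $O$ is open, so $\liminf\mu_n(O)\ge\mu(O)$. By goodness, $\mu(O)\ge\mu\{\Pi1_P>\delta\}$. This proves (7).

Since $0\le\Pi1_P\le1$, we have $\mu(P)\le\delta+(1-\delta)\mu\{\Pi1_P>\delta\}$. For the first inequality in (8), use a convergent subsequence that realizes $\overline d_{\mathcal S}(A)$. For the second, use one that realizes $\underline d_{\mathcal S}(W)$. ∎

## 4. Proof of Theorem A

**Lemma 5.** *If $C$ is upper $\mathcal S$-Bohr of level $\lambda>0$, then $C$ is upper $\mathcal S$-syndetic of level $\lambda$ and piecewise Bohr.*

*Proof.* By density and compactness, there is a finite $F$ with $\iota(F)V=bG$ for all $V\in\mathcal V$. Let $x\in W(C,\mathcal V,F^{-1}L)$, with corresponding set $V$. For $l\in L$, choose $f\in F$ with $\iota(f^{-1}l)\in V$. Then $f^{-1}lx\in C$. Thus $Lx\subseteq FC$, which proves the first assertion.

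For the second, take finite sets $L_j\uparrow G$ and points $x_j\in W(C,\mathcal V,L_j)$. Passing to a subsequence, we may assume that the same $V$ serves for all $j$. Let $w$ be a cluster point of $(\iota(x_j))$. Choose a nonempty open set $V'$ and an identity neighbourhood $N$ with $V'N\subseteq V$. There are infinitely many $j$ with $w\iota(x_j)^{-1}\in N$. The union of $L_jx_j$ over these $j$ is thick, and its intersection with $\iota^{-1}(V'w)$ lies in $C$. ∎

**(1) implies (2) and the additional assertions.** In Lemma 4, choose the subsequence so that $\mu(P)=\alpha$, and put $p=\Pi1_P$. We claim that $\mu\{p>\delta\}\ge\alpha$ for some $\delta\in(0,1)$. If $\mu\{p>0\}>\alpha$, every sufficiently small $\delta$ works. Otherwise $\int p\,d\mu=\alpha$ forces $p\in\{0,1\}$ almost everywhere, and every $\delta$ works.

Proposition 3(b) with this $\delta$, together with (7), gives (2) with $m(V)>\kappa(B)-\varepsilon$ for all $V\in\mathcal V$. The uniform lower-density assertion follows from Proposition 3(b) with $\delta=\varepsilon$ and from (8).

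**(2) implies (3)** by Lemma 5, and **(3) implies (4)** trivially.

**(4) implies (1).** Suppose $\kappa(B)=0$ and let $\varepsilon>0$. Take finite sets $F_j\uparrow G$, $j\ge1$. By Lemma 1, $\kappa(F_jB)=0$. By Proposition 2, there are ergodic systems $(X_j,\mu_j)$ and sets $D_j$ with
$$\mu_j(D_j)>0,\qquad\mu_j\big((F_jB)^{-1}D_j\big)<\varepsilon2^{-j}.$$
Since the $\mu_j$ are ergodic, almost every ergodic component of $\bigotimes_j\mu_j$ has marginals $\mu_j$. Fix such a component $\mu$ on $X=\prod_jX_j$, and regard each $D_j$ as a subset of $X$. Put
$$P=X\setminus\bigcup_j(F_jB)^{-1}D_j.$$
Then $\mu(P)>1-\varepsilon$.

For every finite $F$, the set $FBP$ misses some $D_j$. By ergodicity, the invariant set $\bigcap_{g\in G}g^{-1}FBP$ is null. Thus the sets $E_{F,L}=\bigcap_{l\in L}l^{-1}FBP$ satisfy $\inf_L\mu(E_{F,L})=0$, where $L$ ranges over finite sets.

Start with any Follner sequence. The mean ergodic theorem and a diagonal argument give a subsequence $\mathcal S$ and a point $x\in X$ such that
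$$d_{\mathcal S}\{g:gx\in E\}=\mu(E)$$
for $E=P$ and for each of the countably many sets $E_{F,L}$. Let $A=\{g:gx\in P\}$. Then $d_{\mathcal S}(A)>1-\varepsilon$, and
$$\{g:Lg\subseteq FBA\}=\{g:gx\in E_{F,L}\}.$$
So $BA$ is not upper $\mathcal S$-syndetic of any positive level, and (4) fails. ∎

## 5. Proof of Theorem B

**Part (a).** Write $K=K(B)$ and $\kappa=m(K)\ge\beta$. We claim that there is a set $F$ with $|F|\le k$ and
$$1-\kappa(FB)\le(1-\beta)^k,\quad\text{with strict inequality if }k\ge2. \tag{9}$$
If $k=1$ or $\kappa=1$, take $F=\{e\}$. Otherwise, consider the continuous function
$$\Psi(z_1,\dots,z_k)=m\Big(bG\setminus\bigcup_{i=1}^kz_iK\Big).$$
By Fubini's theorem, its integral is $(1-\kappa)^k$. Its value at the identity is $1-\kappa$, which is larger. So $\Psi<(1-\kappa)^k$ on a nonempty open set, and this set contains a point $(\iota(f_1),\dots,\iota(f_k))$. For $F=\{f_1,\dots,f_k\}$, Lemma 1 gives $K(FB)=\iota(F)K$. This proves (9).

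By Proposition 3(a), the pair $(\{bG\},1-\kappa(FB))$ is good for $FB$. Hence so is $(\{bG\},\delta)$, and (8) gives (a).

**Part (b).** Let $H=\mathrm{Sym}(N)$ with $N>k$. Fix $J\subseteq\{1,\dots,N\}$ with $|J|=\lceil\beta N\rceil$, and put
$$B_0=\{b\in H:b^{-1}(1)\in J\},\qquad A_0=\{a\in H:a(1),\dots,a(k)\notin J\}.$$
The density of $B_0$ in $H$ is at least $\beta$. The density $\delta_N$ of $A_0$ tends to $\delta$ as $N\to\infty$. We claim that
$$F_0B_0A_0\ne H\quad\text{whenever }F_0\subseteq H\text{ and }|F_0|\le k. \tag{10}$$
Choose $g\in H$ with $\{f(1):f\in F_0\}\subseteq\{g(1),\dots,g(k)\}$. Suppose $g=fba$ with $f\in F_0$, $b\in B_0$ and $a\in A_0$. Take $i\le k$ with $g(i)=f(1)$. Then $a(i)=b^{-1}(1)\in J$, a contradiction. This proves (10).

Now let $G=H\times\mathbb Z$ and $S_n=H\times[1,n!]$. Define the sets of positive integers
$$R=\mathbb Z\cap\bigcup_{n\ge1}\big((1-\lambda)n!,\,n!\big],\qquad E=\mathbb Z\cap\bigcup_{n\ge1}(n!,\,n!+n],$$
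and put
$$A=(A_0\times\mathbb Z)\cup(H\times R),\qquad B=B_0\times E.$$
Since $E$ is thick, $\mathrm{BD}(B)\ge\beta$. Also $d_{\mathcal S}(A)=\lambda+(1-\lambda)\delta_N$, which exceeds $\alpha$ for large $N$ by the choice of $\lambda$.

Take $L=H\times\{0\}$. If $|F|\le k$, then $F\subseteq F_0\times[-c,c]$ for some $c$ and some $F_0$ with $|F_0|\le k$. By (10),
$$\{x:Lx\subseteq FBA\}\subseteq H\times(R+E+[-c,c]). \tag{11}$$
For each $n\ge2$, every element of $R+E+[-c,c]$ is either at most $2(n-1)!+n+c$ or greater than $(1-\lambda)n!-c$. So the right side of (11) has upper $\mathcal S$-density at most $\lambda$.

**Part (c).** Let $k=\lceil\log\alpha/\log(1-\beta)\rceil$. Since $\alpha+\beta<1$, we have $k\ge2$. By (9), there is $F$ with $|F|\le k$ and $1-\kappa(FB)<\alpha$. Choose $\mathcal S$ with $\overline d_{\mathcal S}(A)>1-\kappa(FB)$. Proposition 3(a) and (8) show that $FBA$ is thick.

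On the other hand, $(1-\beta)^{k-1}>\alpha$. So the construction in (b) applies with $k-1$ in place of $k$ and with $\lambda=0$. Then $R$ is empty, and (11) shows that $FBA$ is not thick for any $F$ with $|F|\le k-1$. ∎

**Remark.** For fixed $\beta$ and $\alpha\to0$, the value in (c) is asymptotically optimal even in $\mathbb Z$. Let $q=\lfloor1/\alpha\rfloor$ and $A=q\mathbb Z$. Let $B$ be the preimage of a random set $B_0\subseteq\mathbb Z/q\mathbb Z$ that contains each residue independently with probability $\beta$. Fix $0<\eta<1$ and let $k$ be the largest integer with $(1-\beta)^k\ge q^{\eta-1}$.

Every nonempty set of at most $k$ residues has at least $q/k^2$ pairwise disjoint translates. So the probability that some $k$ translates of $B_0$ cover $\mathbb Z/q\mathbb Z$ is at most $q^k\exp(-q^\eta/k^2)$, which tends to $0$. The probability that $|B_0|\ge\beta q$ tends to $1/2$.

## 6. Proof of Theorem C

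Write $\mathbb T=\mathbb R/\mathbb Z$ and $\mathrm e(t)=e^{2\pi it}$. Let $\|\cdot\|$ denote the sup-distance to $0$ in a torus. Call $\theta\in\mathbb T^d$ *independent* if $u\cdot\theta\ne0$ for all nonzero $u\in\mathbb Z^d$.

**Lemma 6** (cf. [10, 11]). *Let $\theta\in\mathbb T^d$ be independent, let $j\ge1$, and put*
$$H(\theta,j)=\{n\in\mathbb Z:\ |\mathrm e(n\theta_i)-1|<1/d\text{ for all but at most }j\text{ indices }i\}.$$
*There is a finite set $E\subseteq H(\theta,j)$ such that, for every $\gamma\in\mathbb T^j$ and every integer $t$ with $|t|\le j$, some $n\in E$ satisfies $\|(n-t)\gamma\|<1/j$.*

*Proof.* Fix $\gamma$ and $t$, and put
$$\Lambda=\{u\in\mathbb Z^d:u\cdot\theta\in\mathbb Z\gamma_1+\dots+\mathbb Z\gamma_j\}.$$
By independence, $\Lambda$ embeds in an abelian group with $j$ generators, so it has rank at most $j$. Choose a set $I$ of at most $j$ coordinates such that the projection $\Lambda\to\mathbb Z^I$ is injective. Since $\mathbb T$ is divisible, the homomorphism $u\mapsto t\,u\cdot\theta$ extends from $\Lambda$ to $\mathbb Z^I$. So there is $y\in\mathbb T^d$, supported on $I$, with $u\cdot y=t\,u\cdot\theta$ for all $u\in\Lambda$.

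If $(u,v)\in\mathbb Z^d\times\mathbb Z^j$ annihilates $(\theta,\gamma)$, then $u\in\Lambda$, so $(u,v)$ also annihilates $(y,t\gamma)$. By Kronecker's theorem, $(y,t\gamma)$ lies in the closure of $\{(n\theta,n\gamma):n\in\mathbb Z\}$. Hence some $n\in H(\theta,j)$ satisfies $\|(n-t)\gamma\|<1/j$. This condition is open in $\gamma$, so compactness of $\mathbb T^j$ gives a finite set $E$. ∎

**Lemma 7.** *There are finite sets $B_j\subseteq\mathbb Z$ whose union is dense in $b\mathbb Z$, and an ergodic stationary Gaussian process $(Y_n)_{n\in\mathbb Z}$ with standard normal marginals, such that*
$$\mathbb E\max_{b\in B_j}|Y_b-Y_0|<2^{-j}\qquad(j\ge1). \tag{12}$$

*Proof.* For a probability measure $\sigma$ on $\mathbb T$, consider the real centred stationary Gaussian process with covariance $\mathbb E\,Y_nY_0=\int\cos(2\pi nt)\,d\sigma(t)$. For a finite nonempty set $E$, put
$$\Delta(\sigma,E)=\mathbb E\max_{n\in E}|Y_n-Y_0|.$$
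This depends continuously on a finite covariance matrix, so it is weak* continuous in $\sigma$.

Suppose $\sigma$ is uniform on the coordinates of an independent $\theta\in\mathbb T^d$. The process can then be realized as
$$Y_n=d^{-1/2}\,\mathrm{Re}\sum_{i=1}^d\xi_i\,\mathrm e(n\theta_i),$$
where the real and imaginary parts of the $\xi_i$ are independent standard normal variables. For all $n\in H(\theta,j)$ we have $|Y_n-Y_0|\le(2j+1)d^{-1/2}\max_i|\xi_i|$. Since $\mathbb E|\xi_i|^4=8$, we have $\mathbb E\max_i|\xi_i|\le(8d)^{1/4}$. Therefore
$$\Delta(\sigma,E)\le(2j+1)(8/d)^{1/4}\quad\text{for }E\subseteq H(\theta,j). \tag{13}$$
Every nonempty weak* open set of probability measures contains measures of this form with $d$ arbitrarily large.

Let $\mathcal U_0$ be the space of all probability measures on $\mathbb T$. Given a nonempty open set $\mathcal U_{j-1}$, choose $\sigma_j\in\mathcal U_{j-1}$ of the above form, with $d>j$ so large that the bound in (13) is less than $2^{-j}$. Let $B_j$ be the set provided by Lemma 6. Choose an open neighbourhood $\mathcal U_j$ of $\sigma_j$, with closure inside $\mathcal U_{j-1}$, on which
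$$\Delta(\sigma,B_j)<2^{-j}\qquad\text{and}\qquad(\sigma\otimes\sigma)\{(t,t):t\in\mathbb T\}<1/j.$$
This is possible because the second quantity is upper semicontinuous in $\sigma$ and equals $1/d$ at $\sigma_j$.

By compactness, there is $\sigma\in\bigcap_j\mathcal U_j$. It has no atoms, and its process satisfies (12). A stationary Gaussian process with atomless spectral measure is ergodic [14, Chapter 14]. Finally, by Lemma 6, $\bigcup_jB_j$ meets every Bohr neighbourhood of every integer, so it is dense in $b\mathbb Z$. ∎

Put $B=\bigcup_jB_j$. Realize the process on an invertible ergodic system $(X,\mu,T)$ with $Y_n=Y_0\circ T^n$. Call a Borel set $D$ *sweeping* if finitely many of its translates cover $X$.

**Lemma 8.** *For every $\varepsilon>0$ there is a sweeping set $D$ with $\mu\big(\bigcup_{b\in B}T^{-b}D\big)<\varepsilon$.*

*Proof.* For $r>0$ and $k\ge1$, put
$$D_1=\{|Y_0|\le2r\}\cup\Big\{\min_{0\le i\le k}|Y_i|>2r\Big\},\qquad D_1^+=\{|Y_0|\le3r\}\cup\Big\{\min_{0\le i\le k}|Y_i|>r\Big\}.$$
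For every $x$, one of $x,Tx,\dots,T^kx$ lies in $D_1$, so $D_1$ is sweeping. Choose $r$ small and then, using ergodicity, choose $k$ large, so that $\mu(D_1^+)<\varepsilon/3$. Since $D_1\subseteq D_1^+$, this also shows that there are sweeping sets of arbitrarily small measure.

If $T^bx\in D_1$ and $x\notin D_1^+$, then $|Y_{b+i}(x)-Y_i(x)|>r$ for some $0\le i\le k$. By (12), stationarity and Markov's inequality,
$$\mu\Big(\bigcup_{j>J}\bigcup_{b\in B_j}T^{-b}D_1\Big)\le\frac\varepsilon3+\frac{(k+1)2^{-J}}r.$$
Fix $J$ so that this is less than $2\varepsilon/3$.

Take a sweeping set $D_2$ with $(k+1)\mu(D_2)\sum_{j\le J}|B_j|<\varepsilon/3$, and put
$$D=D_1\cap\bigcup_{i=0}^kT^iD_2.$$
Every visit of an orbit to $D_2$ is followed within $k$ steps by a visit to $D$, so $D$ is sweeping. The elements $b\in B_1\cup\dots\cup B_J$ contribute less than $\varepsilon/3$ to the measure of $\bigcup_bT^{-b}D$. The others contribute less than $2\varepsilon/3$. ∎

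*Proof of Theorem C.* For each $l\ge1$, choose a sweeping set $D^{(l)}$ with
$$\mu\Big(\bigcup_{b\in B}T^{-b}D^{(l)}\Big)<\frac{\varepsilon2^{-l}}{2l+1}.$$
Then
$$P=X\setminus\bigcup_{l\ge1}\ \bigcup_{|f|\le l}\ \bigcup_{b\in B}T^{-b-f}D^{(l)}$$
has measure greater than $1-\varepsilon$. By Birkhoff's theorem, there is a point $x$ for which $A=\{n:T^nx\in P\}$ has natural density $\mu(P)$.

For every $l$, the set $A+B+[-l,l]$ is disjoint from $\{n:T^nx\in D^{(l)}\}$, which has bounded gaps. So $A+B+[-l,l]$ is not thick for any $l$, and $A+B$ is not piecewise syndetic. ∎
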